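\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\hypersetup{colorlinks=true, linkcolor=blue, citecolor=cyan, urlcolor=teal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title[Sobolev spaces for Dunkl--Schr\"odinger operators]
{Sobolev spaces and Riesz transforms for Dunkl--Schr\"odinger operators
with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35; Secondary 42B20, 47D08, 35J10}

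\keywords{Dunkl operators, Schr\"odinger operators, fractional powers,
Riesz transforms, Hardy inequalities, critical radius}

\begin{abstract}
Let $L=-\Delta_k+V$, where $\Delta_k$ is the Dunkl Laplacian and $V\geq0$
is locally integrable. With no further hypothesis on $V$, we determine the
domain of $L^s$ on $L^p(dw)$ for $0<s<1$ and $1<p<1/s$. We prove that
\[
    \|L^sf\|_{L^p(dw)}
    \asymp
    \|(-\Delta_k)^sf\|_{L^p(dw)}+\|\tau^{-s}f\|_{L^p(dw)},
\]
where $\tau(\bx)$ is the time in which the semigroup started at $\bx$
loses half of its mass. The constants depend only on $s$ and $p$, and the
condition $sp<1$ is optimal. The function $\tau^{1/2}$ may be replaced by
a critical radius defined through capacities of dyadic cubes. For $s=1/2$
we obtain two-sided estimates for the Riesz transforms and a criterion for
the reverse Riesz inequality. The displayed equivalence holds for any two
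substochastic semigroups one of which dominates the other. In particular,
it applies to the Dirichlet Laplacian on every open set.
\end{abstract}

\maketitle

\section{Introduction}

Fix a root system $R$ in $\RN$ and a multiplicity function $k\geq0$, with
Dunkl gradient $\nabla_k=(T_1,\ldots,T_N)$ and measure $dw$. This paper
concerns the operator
\[
    L=-\Delta_k+V,
    \qquad V\geq0,\quad V\in L^1_{\mathrm{loc}}(dw),
\]
which is the classical Schr\"odinger operator when $k\equiv0$. Writing
$\|\cdot\|_p$ for the norm of $L^p(dw)$, we have
\begin{equation}\label{eq:form_identity}
    \|L^{1/2}f\|_2^2=\|\nabla_kf\|_2^2+\|V^{1/2}f\|_2^2.
\end{equation}
A basic problem about the Riesz transforms $\nabla_kL^{-1/2}$ is to find
what replaces \eqref{eq:form_identity} for $p\neq2$. More generally, one
would like to describe the Sobolev norms $\|L^sf\|_p$.

One half of this problem is understood for all potentials. If $k\equiv0$,
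then $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are bounded on $L^p$ for
$1<p\leq2$ \cite{Sikora,DOY,AB}. For dimension-free bounds, see
\cite{Dz,Ouhabaz}, and for the Dunkl setting, see \cite{AH_2,Mukherjee}.
The converse estimate, which is needed to identify the Sobolev space, has
required structural assumptions. Following the work of Shen~\cite{Shen} on
reverse H\"older potentials, Auscher and Ben Ali~\cite[Theorem~1.2]{AB}
proved for $k\equiv0$ that
\begin{equation}\label{eq:reverse}
    \|L^{1/2}f\|_p\leq C\bigl(\|\nabla_kf\|_p+\|V^{1/2}f\|_p\bigr),
    \qquad f\in C_c^\infty(\RN),
\end{equation}
holds for $1<p<2$ if $V$ is an $A_\infty$ weight. Equivalences of Sobolev
norms are also known for inverse-square potentials~\cite{KMVZZ}, for
fractional Hardy operators~\cite{FMS}, and for the Dirichlet Laplacian on
Lipschitz domains~\cite{JK} or outside a convex obstacle~\cite{KVZ}.
In the Dunkl setting, reverse H\"older potentials were studied in
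\cite{Hejna,HM}. Recently Hejna-\L y\.zwa~\cite{source} characterized the
Hardy space of $L$ by the Riesz transforms. She assumes that there is a
covering of $\RN$ by cubes $Q$ such that, near $Q$, the potential is weak
at times shorter than the squared side-length of $Q$, while the semigroup
$K_t=e^{-tL}$ decays at longer times.

A general potential has no covering of this kind, since $K_t$ may lose its
mass gradually over arbitrarily many scales. Our aim is to show that the
Sobolev spaces of $L$ are nevertheless governed by a single scale function,
the \emph{half-life}
\[
    \tau(\bx)=\inf\{t>0:K_t1(\bx)\leq1/2\}.
\]
Theorem~\ref{theo:main} asserts that for every $V$ as above,
\begin{equation}\label{eq:intro}
    \|L^sf\|_p\asymp\|(-\Delta_k)^sf\|_p+\|\tau^{-s}f\|_p,
    \qquad 0<s<1,\quad 1<p<1/s.
\end{equation}
The constants do not depend on the dimension, the root system, the
multiplicity, or the potential. The theorem also allows us to replace
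$\tau^{1/2}$ by a radius $r_\gamma$ which is computed locally from $V$.
It is defined like the critical radius of Fefferman~\cite{Fefferman} and
Shen, with a capacity in place of $\int_QV\,dw$. Taking $s=1/2$, we get
\[
    \|L^{1/2}f\|_p\asymp\|\nabla_kf\|_p+\|f/r_\gamma\|_p,
    \qquad 1<p<2,
\]
and hence a necessary and sufficient condition for \eqref{eq:reverse}.
We show that \eqref{eq:reverse} is false for general potentials, and that
\eqref{eq:intro} is false when $sp\geq1$. To our knowledge, these two-sided
estimates are new also for $k\equiv0$. Particular potentials allow a larger
range of exponents, as in the papers quoted above. We do not treat the
endpoint $p=1$.

The proof of \eqref{eq:intro} uses no kernel estimates and no symmetry. It
applies to any two substochastic semigroups one of which dominates the
other (Theorem~\ref{theo:abstract}). As in \cite{KVZ,KMVZZ,FMS}, we combine
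a Hardy inequality with an estimate for the difference of the two
operators. As in \cite{DZ,Dz}, we use the positivity of this difference.
The new ingredient is Lemma~\ref{lem:dilution}. It says that the mass lost
in a short time $1/\Lambda$ is diluted by the factor $\lambda/\Lambda$ when
it is carried along for a longer time $1/\lambda$. This remains true for
the free semigroup, if we stop it where most of the mass is lost. The
change of scale costs the factor $(\Lambda/\lambda)^{sp}$, which explains
the condition $sp<1$.

Sections~\ref{sec:prelim} and~\ref{sec:powers} collect the background
material, and the results are stated in Section~\ref{sec:results}.
Sections~\ref{sec:resolvent}--\ref{sec:aux} contain the estimates for
resolvents, capacities, and weights. The theorems are proved in
Section~\ref{sec:proof}, and the corollaries and counterexamples in
Section~\ref{sec:rest}.

\section{Preliminaries}\label{sec:prelim}

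\subsection{Dunkl operators and their measure}

We follow the notation of \cite{source}; the theory goes back
to~\cite{Dunkl}. The roots are normalized by $\|\alpha\|^2=2$, the
reflection in $\alpha^\perp$ is denoted by $\sigma_\alpha$, and
$k:R\to[0,\infty)$ is invariant under these reflections. Set
\[
    dw(\bx)=\prod_{\alpha\in R}|\langle\bx,\alpha\rangle|^{k(\alpha)}\,d\bx,
    \qquad
    \mathbf{N}=N+\sum_{\alpha\in R}k(\alpha),
\]
\[
    T_jf(\bx)=\partial_jf(\bx)
    +\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,
    \frac{f(\bx)-f(\sigma_\alpha\bx)}{\langle\alpha,\bx\rangle},
    \qquad
    \Delta_k=\sum_{j=1}^NT_j^2.
\]
Euclidean balls satisfy
\begin{equation}\label{eq:growth}
    w(B(\bx,r_2))\leq C(r_2/r_1)^{\mathbf{N}}w(B(\bx,r_1)),
    \qquad 0<r_1\leq r_2.
\end{equation}
A closed cube $Q$ has side-length $d(Q)$, and $Q^*$ is the cube with the
same center and side-length $2d(Q)$.

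\subsection{The heat semigroup}

Let $A=-\Delta_k$ and $H_t=e^{-tA}$. This semigroup has a smooth, positive,
symmetric kernel $h_t$, and $H_t1=1$; see \cite{Roesler}. By
\cite[Section~4]{ADzH},
\begin{equation}\label{eq:heat}
    \frac{C^{-1}e^{-C\|\bx-\by\|^2/t}}{w(B(\bx,\sqrt t))}
    \leq h_t(\bx,\by)\leq\frac{C}{w(B(\bx,\sqrt t))}.
\end{equation}
On polynomials, $H_t$ is given by the exponential series. Since
$\Delta_k\|\bx-\bx_0\|^2=2\mathbf{N}$, we have
\begin{equation}\label{eq:moment}
    H_t(\|\cdot-\bx_0\|^2)(\bx)=\|\bx-\bx_0\|^2+2\mathbf{N}t.
\end{equation}
Let $1<p<\infty$. By Stein's maximal theorem \cite[Chapter~III]{Stein}, the
operator $\mathcal{H}u=\sup_{t>0}H_t|u|$ is bounded on $L^p(dw)$, with a
bound depending only on $p$.

The Riesz transforms $R_j=T_jA^{-1/2}$ are bounded on $L^p(dw)$
\cite{AmriSifi}. For Schwartz functions, $T_jf=R_jA^{1/2}f$ and
$A^{1/2}f=-\sum_jR_jT_jf$. The Schwartz class is dense and invariant under
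$H_t$, so it is a core for $A$ and for $A^{1/2}$. Therefore the domain of
$A^{1/2}$ on $L^p(dw)$ is the completion $W_k^{1,p}$ of the Schwartz class
in the norm $\|f\|_p+\|\nabla_kf\|_p$, and
\begin{equation}\label{eq:free_Riesz}
    \|A^{1/2}f\|_p\asymp\|\nabla_kf\|_p,\qquad f\in W_k^{1,p}.
\end{equation}

\subsection{The Dunkl--Schr\"odinger semigroup}\label{sec:Schr}

Let $0\leq V\in L^1_{\mathrm{loc}}(dw)$. The right-hand side of
\eqref{eq:form_identity} is a closed, densely defined form on the set of
all $f\in L^2(dw)$ for which it is finite, the derivatives being weak.
We let $L$ be the operator of this form (cf.~\cite{AH}) and put
$K_t=e^{-tL}$. Let $V_n=\min\{V,n\}$. By monotone convergence of
forms~\cite{Simon}, $K_t$ is the strong limit of $e^{-t(A+V_n)}$.
Trotter's formula then shows that $K_tf$ decreases as $V$ increases, and
that $0\leq K_tf\leq H_tf$, whenever $f\geq0$.

\subsection{Dominated pairs}

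Let $(X,\mu)$ be a $\sigma$-finite measure space. Inequalities between
functions are understood almost everywhere. We call a linear operator $U$
\emph{substochastic} if it preserves positivity and is a contraction in
each of the norms $\|\cdot\|_p$, $1\leq p\leq\infty$. The adjoint $U^*$ is
then substochastic too. Both extend by monotone limits to all nonnegative
measurable functions and satisfy H\"older's inequality. In particular, for
$u\geq0$, $q>1$, and $0<\theta\leq1$,
\begin{equation}\label{eq:Jensen}
    Uu\leq(U1)^{1/q}(Uu^{q'})^{1/q'},\qquad
    (Uu)^q\leq Uu^q,\qquad
    Uu^\theta\leq(Uu)^\theta.
\end{equation}

\begin{definition}\normalfont
Let $\Omega\subseteq X$ be measurable. Let $H_t=e^{-tA}$ and $K_t=e^{-tL}$
be strongly continuous semigroups on $L^2(X)$ and $L^2(\Omega)$,
respectively. Extend $K_t$ to $L^2(X)$ by $K_tf=K_t(\one_\Omega f)$. We
call $(A,L)$ a \emph{dominated pair} if each $H_t$ is substochastic and
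$0\leq K_tf\leq H_tf$ for $f\geq0$.
\end{definition}

The operators of Section~\ref{sec:Schr} form a dominated pair with
$\Omega=X=\RN$ and $\mu=w$. By interpolation, the semigroups of a dominated
pair are strongly continuous on $L^p(X)$ and $L^p(\Omega)$ for
$1<p<\infty$. We keep the symbols $A$ and $L$ for the corresponding
operators on these spaces. For $\lambda>0$, set
\[
    P_\lambda=\int_0^\infty\lambda e^{-\lambda t}H_t\,dt,\qquad
    S_\lambda=\int_0^\infty\lambda e^{-\lambda t}K_t\,dt,\qquad
    D_\lambda=P_\lambda-S_\lambda.
\]
These operators are substochastic, and $P_\lambda=\lambda(\lambda+A)^{-1}$.
If $0<\lambda<\Lambda$ and $a=\lambda/\Lambda$, the resolvent identity
reads
\begin{equation}\label{eq:resolvent}
    P_\lambda=aP_\Lambda+(1-a)P_\Lambda P_\lambda
    =a\sum_{n\geq0}(1-a)^nP_\Lambda^{n+1}.
\end{equation}
The same identity holds for $S_\lambda$ and for the adjoints. Let
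\[
    \mathcal{M}u=|u|+\sup_{\lambda\in\mathbb{Q},\,\lambda>0}P_\lambda|u|,
\]
and define $\mathcal{M}_*$ in the same way from $P_\lambda^*$. By
\eqref{eq:resolvent}, the operators $P_\lambda$ with $\lambda<\Lambda$ are
Abel means of the powers of $P_\Lambda$. The Hopf--Dunford--Schwartz
maximal theorem \cite[Section~VIII.6]{DS} therefore gives
\begin{equation}\label{eq:Hopf}
    \|\mathcal{M}u\|_p+\|\mathcal{M}_*u\|_p\leq C_p\|u\|_p,
    \qquad 1<p<\infty,
\end{equation}
where $C_p$ depends only on $p$. By continuity in $\lambda$, we have
$|u|+P_\lambda|u|\leq\mathcal{M}u$ for every $\lambda>0$. We write
$\mathcal{M}^2$ and $\mathcal{M}^3$ for the iterates of $\mathcal{M}$.

\section{Fractional powers}\label{sec:powers}

Let $(A,L)$ be a dominated pair, $1<p<\infty$, $0<s<1$, and
$c_s=\pi^{-1}\sin(\pi s)$. The power $A^s$ on $L^p(X)$ is the closure of
the operator
\begin{equation}\label{eq:Balakrishnan}
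    A^sf=c_s\int_0^\infty\lambda^{s-1}(f-P_\lambda f)\,d\lambda,
    \qquad f\in\mathcal{D}(A).
\end{equation}
It commutes with $P_\lambda$, and $A^{1-s}A^s=A$; see
\cite[Chapter~3]{Haase}. The power $L^s$ on $L^p(\Omega)$ is defined
likewise. We set $\|A^sf\|_p=\infty$ if $f\notin\mathcal{D}(A^s)$, and
similarly for $L^s$. Thus every inequality between such norms includes a
statement about domains.

The next two lemmas are standard. They also hold for $L$ and $S_\lambda$ on
$L^p(\Omega)$, with the same proofs and the same operator $\mathcal{M}$.

\begin{lemma}\label{lem:pointwise}
If $f\in\mathcal{D}(A^s)$ and $\lambda>0$, then
$|f-P_\lambda f|\leq2\lambda^{-s}\mathcal{M}^2(A^sf)$.
\end{lemma}

\begin{proof}
Put $g=A^sf$. By \eqref{eq:Balakrishnan} for the exponent $1-s$,
\[
    f-P_\lambda f=A^{1-s}(\lambda+A)^{-1}g
    =c_s\int_0^\infty\nu^{-s}A(\nu+A)^{-1}(\lambda+A)^{-1}g\,d\nu.
\]
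We have
\[
    A(\nu+A)^{-1}(\lambda+A)^{-1}
    =\lambda^{-1}(I-P_\nu)P_\lambda=\nu^{-1}(I-P_\lambda)P_\nu,
\]
so the integrand is bounded by
$\nu^{-s}\max\{\lambda,\nu\}^{-1}\mathc{M}^2g$. It remains to integrate
and to note that $c_s\leq2s(1-s)$.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $I_\Lambda f=c_s\int_0^\Lambda\lambda^{s-1}(f-P_\lambda f)\,d\lambda$.
A function $f\in L^p$ belongs to $\mathcal{D}(A^s)$ if and only if
$I_\Lambda f$ converges in $L^p$ as $\Lambda\to\infty$. The limit is then
$A^sf$.
\end{lemma}

\begin{proof}
If $I_\Lambda f\to g$, then $A^sP_\nu f=P_\nu g$ by
\eqref{eq:Balakrishnan}. Letting $\nu\to\infty$ gives $A^sf=g$, since $A^s$
is closed. Conversely, let $f\in\mathcal{D}(A^s)$ and $e=f-P_\Lambda f$.
Since $(I-P_\lambda)P_\Lambda f=\Lambda\lambda^{-1}P_\lambda e$,
\[
    I_\Lambda f=I_\Lambda e+P_\Lambda A^sf
    -c_s\Lambda\int_\Lambda^\infty\lambda^{s-2}P_\lambda e\,d\lambda.
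\]
Lemma~\ref{lem:pointwise} and \eqref{eq:Hopf} give
$\|e\|_p\leq C\Lambda^{-s}\|A^sf\|_p$. Hence
$\|I_\Lambda f\|_p\leq C\|A^sf\|_p$, uniformly in $\Lambda$. The
convergence $I_\Lambda f\to A^sf$ therefore extends from the core
$\mathcal{D}(A)$ to $\mathcal{D}(A^s)$.
\end{proof}

\section{Statement of the results}\label{sec:results}

We begin with the two scale functions. They may take the values $0$ and
$\infty$, and we use the conventions $\inf\varnothing=\infty$ and
$0\cdot\infty=0$.

\begin{definition}\normalfont
The \emph{half-life} of a dominated pair is
\[
    \tau(\bx)=\inf\{t\in\mathbb{Q}:t>0,\ K_t^*1(\bx)\leq1/2\}.
\]
\end{definition}

The function $K_t^*1$ is nonincreasing in $t$ and vanishes outside
$\Omega$. In the Dunkl setting, $K_t^*=K_t$.

\begin{definition}\normalfont
In the Dunkl setting, the \emph{capacity} of a dyadic cube $Q$ is
\begin{equation}\label{eq:cap}
    \capa_V(Q)=\inf_{u}\left\{
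    \int_QV|1-u|^2\,dw+\|\nabla_ku\|_2^2+d(Q)^{-2}\|u\|_2^2\right\},
\end{equation}
where $u$ ranges over the form domain of $-\Delta_k$. Given $\gamma>0$, we
say that $Q$ is \emph{critical} if $d(Q)^2\capa_V(Q)\geq\gamma w(Q)$. The
\emph{critical radius} is
\[
    r_\gamma(\bx)=\inf\{d(Q):Q\text{ is critical and }\bx\in Q^*\}.
\]
\end{definition}

The quantity \eqref{eq:cap} is a version of the capacity of Dal Maso and
Mosco~\cite{DMM}. Capacities of cubes also appear in the spectral criteria
of Molchanov and of Maz'ya and Shubin; see~\cite{MS}. The choice $u=0$
gives $\capa_V(Q)\leq\int_QV\,dw$, and this integral is the quantity used
for reverse H\"older potentials in \cite{Hejna}.

\begin{theorem}\label{theo:main}
Let $L=-\Delta_k+V$ with $0\leq V\in L^1_{\mathrm{loc}}(dw)$. Let $0<s<1$
and $1<p<1/s$.
\begin{enumerate}[\rm(a)]
\item There is a constant $C$, depending only on $s$ and $p$, such that for
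all $f\in L^p(dw)$,
\[
    C^{-1}\|L^sf\|_p
    \leq\|(-\Delta_k)^sf\|_p+\|\tau^{-s}f\|_p
    \leq C\|L^sf\|_p.
\]
\item There is $\gamma_0=\gamma_0(s,p,N,R,k)>0$ such that for
$0<\gamma\leq\gamma_0$ and all $f\in L^p(dw)$,
\[
    C^{-1}\|L^sf\|_p
    \leq\|(-\Delta_k)^sf\|_p+\|r_\gamma^{-2s}f\|_p
    \leq C\|L^sf\|_p,
\]
where $C=C(s,p,N,R,k,\gamma)$ does not depend on $V$.
\end{enumerate}
\end{theorem}

Part (a) is a special case of the following result.

\begin{theorem}\label{theo:abstract}
Let $0<s<1$ and $1<p<1/s$. There is a constant $C$, depending only on $s$
and $p$, such that for every dominated pair $(A,L)$ and every
$f\in L^p(X)$,
\[
    C^{-1}\|L^sf\|_p\leq\|A^sf\|_p+\|\tau^{-s}f\|_p\leq C\|L^sf\|_p.
\]
In particular,
$\mathcal{D}(L^s)=\{f\in\mathcal{D}(A^s):\tau^{-s}f\in L^p(X)\}$.
\end{theorem}

The theorem covers nonnegative potentials and Dirichlet conditions on
Riemannian manifolds, on graphs, and for fractional Laplacians. For
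instance, let $-L$ be the Dirichlet Laplacian on an arbitrary open set
$\Omega\subseteq\RN$. Then $\mathcal{D}(L^s)$ consists of the functions $f$
in the Bessel potential space $H^{2s,p}(\RN)$ which vanish almost
everywhere outside $\Omega$ and satisfy $\tau^{-s}f\in L^p(\Omega)$. Here
$\tau(\bx)$ is the median exit time from $\Omega$ of the Brownian motion
with generator $\Delta$ started at $\bx$.

The remaining statements concern the Dunkl setting.

\begin{corollary}\label{coro:Riesz}
Let $1<p<2$ and $0<\gamma\leq\gamma_0(1/2,p,N,R,k)$. The domain of
$L^{1/2}$ on $L^p(dw)$ is $\{f\in W_k^{1,p}:f/r_\gamma\in L^p(dw)\}$, and
on this space
\[
    \|L^{1/2}f\|_p\asymp\|\nabla_kf\|_p+\|f/r_\gamma\|_p,
\]
with constants independent of $V$. The reverse Riesz inequality
\eqref{eq:reverse} holds if and only if there is $C$ such that
\[
    \|f/r_\gamma\|_p\leq C\bigl(\|\nabla_kf\|_p+\|V^{1/2}f\|_p\bigr),
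    \qquad f\in C_c^\infty(\RN).
\]
\end{corollary}

\begin{corollary}\label{coro:sum}
Let $0\leq V_1,V_2\in L^1_{\mathrm{loc}}(dw)$, $0<s<1$, and $1<p<1/s$.
With constants depending only on $s$ and $p$,
\[
    \|(-\Delta_k+V_1+V_2)^sf\|_p
    \asymp\|(-\Delta_k+V_1)^sf\|_p+\|(-\Delta_k+V_2)^sf\|_p.
\]
In particular, $\|(-\Delta_k+V)^sf\|_p$ is increasing in $V$ up to a
constant factor.
\end{corollary}

\begin{corollary}\label{coro:cubes}
Let $\mathcal{Q}$ be a covering of $\RN$ by cubes with disjoint interiors.
Assume that there are $C_0,\delta>0$ such that, for all $Q\in\mathcal{Q}$
and $0<t\leq d(Q)^2$,
\begin{equation}\label{eq:DK}
    K_{C_0d(Q)^2}1\leq\frac12\ \text{ on }Q,
    \qquad
    \Big\|\int_0^tH_u(V\one_{Q^*})\,du\Big\|_\infty
    \leq C_0\Big(\frac t{d(Q)^2}\Big)^{\delta}.
\end{equation}
Then $\tau\asymp d(Q)^2$ on $Q$. Consequently, for $0<s<1$ and $1<p<1/s$,
\[
    \|L^sf\|_p^p\asymp\|(-\Delta_k)^sf\|_p^p
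    +\sum_{Q\in\mathcal{Q}}d(Q)^{-2sp}\int_Q|f|^p\,dw.
\]
\end{corollary}

The two conditions in \eqref{eq:DK} follow from conditions (D) and (K) of
\cite{source}, respectively. Thus $\tau^{1/2}$ extends the side-length
function of that paper to all potentials.

The last result shows that the range of exponents cannot be enlarged and
that $\tau^{-1}$ cannot be replaced by $V$.

\begin{proposition}\label{prop:sharp}
Let $k\equiv0$, $0<s<1$, and $1<p<\infty$.
\begin{enumerate}[\rm(a)]
\item If $N=2$ and $sp\geq1$, there is no constant $C$ such that
\begin{equation}\label{eq:false}
    \|L^sf\|_p\leq C\bigl(\|(-\Delta)^sf\|_p+\|\tau^{-s}f\|_p\bigr)
\end{equation}
for all bounded $V\geq0$ and all $f\in C_c^\infty(\mathbb{R}^2)$.
\item For every $N\geq1$ there is a locally bounded $V\geq0$ such that,
whenever $sp<1$, there is no constant $C$ with
\[
    \|L^sf\|_p\leq C\bigl(\|(-\Delta)^sf\|_p+\|V^sf\|_p\bigr),
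    \qquad f\in C_c^\infty(\RN).
\]
In particular, \eqref{eq:reverse} fails for this $V$ and all $1<p<2$.
\end{enumerate}
\end{proposition}

\section{Resolvent estimates}\label{sec:resolvent}

In this section $(A,L)$ is any dominated pair. For $\lambda>0$, define
\[
    \phi_\lambda=1-S_\lambda^*1
    =\int_0^\infty\lambda e^{-\lambda t}(1-K_t^*1)\,dt,
    \qquad
    E(\lambda)=\{\phi_\lambda>3/4\}.
\]
The function $\phi_\lambda$ measures the mass lost at the time scale
$1/\lambda$. It takes values in $[0,1]$, is nonincreasing in $\lambda$, and
equals $1$ outside $\Omega$. Since $P_\lambda^*1\leq1$,
\begin{equation}\label{eq:D_one}
    D_\lambda^*1\leq\phi_\lambda.
\end{equation}
Moreover, $\frac12\one_{\{t<\tau\}}\leq K_t^*1\leq1-\frac12\one_{\{t>\tau\}}$.
Integrating in $t$, we obtain
\begin{equation}\label{eq:phi_tau}
    \tfrac12e^{-\lambda\tau}\leq\phi_\lambda
    \leq\tfrac12+\tfrac12e^{-\lambda\tau},
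    \qquad\text{and so}\qquad
    E(\lambda)\subseteq\{\lambda\tau<1\}.
\end{equation}

\begin{lemma}\label{lem:dilution}
Let $0<\lambda<\Lambda$ and $a=\lambda/\Lambda$. Let $U$ be one of the two
operators
\[
    (1-a)S_\Lambda,\qquad(1-a)\one_{X\setminus E(\lambda)}P_\Lambda,
\]
and set $Z=a\sum_{n\geq0}U^n$. Then $Z$ is substochastic,
$Zu\leq\mathcal{M}u$ for $u\geq0$, and
\begin{equation}\label{eq:dilution}
    Z^*\phi_\Lambda^\theta\leq(4a\phi_\lambda)^\theta,
    \qquad 0<\theta\leq1.
\end{equation}
\end{lemma}

\begin{proof}
In both cases $0\leq U\leq(1-a)P_\Lambda$. By \eqref{eq:resolvent},
$Z\leq aI+(1-a)P_\lambda$, which gives the first two assertions.

The resolvent identity for $S_\lambda^*$, applied to the function $1$,
gives $1-\phi_\lambda=S_\Lambda^*(1-(1-a)\phi_\lambda)$. That is,
\begin{equation}\label{eq:renewal}
    \phi_\lambda=\phi_\Lambda+(1-a)S_\Lambda^*\phi_\lambda.
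\end{equation}
We claim that
\begin{equation}\label{eq:super}
    \phi_\lambda\geq\tfrac14\phi_\Lambda+U^*\phi_\lambda.
\end{equation}
For the first operator this is immediate from \eqref{eq:renewal}. For the
second, put $v=\one_{X\setminus E(\lambda)}\phi_\lambda$. Then
$v\leq\phi_\lambda$ and $v\leq3/4$, so \eqref{eq:D_one} and
\eqref{eq:renewal} yield
\[
    U^*\phi_\lambda=(1-a)(S_\Lambda^*v+D_\Lambda^*v)
    \leq(1-a)S_\Lambda^*\phi_\lambda+\tfrac34\phi_\Lambda
    =\phi_\lambda-\tfrac14\phi_\Lambda.
\]
Iterating \eqref{eq:super}, we get
$\sum_{n\geq0}(U^*)^n\phi_\Lambda\leq4\phi_\lambda$. This is
\eqref{eq:dilution} for $\theta=1$, and the general case follows from
\eqref{eq:Jensen}.
\end{proof}

\section{Capacities of cubes}\label{sec:capacity}

In this section we work in the Dunkl setting and write $\phi_\lambda^V$ to
display the potential. Section~\ref{sec:Schr} and dominated convergence
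show that $\phi_\lambda^{V_n}$ increases to $\phi_\lambda^V$, where
$V_n=\min\{V,n\}$.

\begin{lemma}\label{lem:phi}
The function $\phi_\lambda^V$ is nondecreasing and subadditive in $V$, and
\begin{equation}\label{eq:excessive}
    \phi_\lambda^V\leq(\lambda+A)^{-1}V,
    \qquad
    H_t\phi_\lambda^V\leq e^{\lambda t}\phi_\lambda^V.
\end{equation}
If $V=0$ on $B(\bx_0,r)$, then
\begin{equation}\label{eq:barrier}
    \phi_\lambda^V(\bx)\leq r^{-2}
    \bigl(\|\bx-\bx_0\|^2+2\mathbf{N}/\lambda\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $V$ is bounded. Put $\Gamma^V=(\lambda+A+V)^{-1}$. The
identities
\begin{equation}\label{eq:second_resolvent}
    \Gamma^0=\Gamma^V+\Gamma^VV\Gamma^0=\Gamma^V+\Gamma^0V\Gamma^V
\end{equation}
extend to all nonnegative functions. Applied to the constant $\lambda$,
they give
\begin{equation}\label{eq:phi_formula}
    \phi_\lambda^V=\Gamma^VV=\Gamma^0\bigl(V(1-\phi_\lambda^V)\bigr).
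\end{equation}
Since $\Gamma^V$ decreases as $V$ increases, monotonicity follows from the
definition of $\phi_\lambda^V$, and subadditivity from the first formula in
\eqref{eq:phi_formula}. The second formula implies \eqref{eq:excessive},
because $H_t\Gamma^0\leq e^{\lambda t}\Gamma^0$.

Let $u$ be the right-hand side of \eqref{eq:barrier}. By \eqref{eq:moment},
$u=\Gamma^0v$ with $v=\lambda r^{-2}\|\cdot-\bx_0\|^2\geq0$. Also $u\geq1$
wherever $V\neq0$. Hence \eqref{eq:second_resolvent} gives
$u\geq\Gamma^V(Vu)\geq\Gamma^VV=\phi_\lambda^V$.
\end{proof}

\begin{lemma}\label{lem:capacity}
Let $Q$ be a dyadic cube, $\lambda=d(Q)^{-2}$, and
$u=\phi_\lambda^{V\one_Q}$. Then
\[
    \int_{\RN}u\,dw=d(Q)^2\capa_V(Q),
    \qquad
    u\geq c\,\frac{d(Q)^2\capa_V(Q)}{w(Q)}\quad\text{on }Q^*,
\]
where $c>0$ depends only on $N$, $R$, and $k$.
\end{lemma}

\begin{proof}
First let $V$ be bounded. By \eqref{eq:phi_formula},
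$(\lambda+A+V\one_Q)u=V\one_Q$. This is the Euler--Lagrange equation of
\eqref{eq:cap}, so $u$ is the minimizer, and
\[
    \capa_V(Q)=\int v\,dw,\qquad\text{where }v=V\one_Q(1-u)\geq0.
\]
Again by \eqref{eq:phi_formula}, $u=\int_0^\infty e^{-\lambda t}H_tv\,dt$.
Integration over $\RN$ gives the first assertion. For the second, keep only
$d(Q)^2\leq t\leq2d(Q)^2$ and use \eqref{eq:heat} and \eqref{eq:growth}.

For general $V$, it suffices to check that $\capa_{V_n}(Q)\to\capa_V(Q)$.
Clearly $\capa_{V_n}(Q)\leq\capa_V(Q)<\infty$. The minimizers $u_n$ for
$V_n$ increase to $u$ and are bounded in the form norm of $A$. Weak lower
semicontinuity and Fatou's lemma show that the functional in \eqref{eq:cap}
takes at $u$ a value at most $\liminf_n\capa_{V_n}(Q)$.
\end{proof}

\begin{lemma}\label{lem:smoothed}
For every $\eta>0$ there are $M\geq1$ and $\gamma_0>0$, depending only on
$\eta$, $N$, $R$, and $k$, such that for $0<\gamma\leq\gamma_0$, $t>0$, and
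$\bx\in\RN$,
\[
    r_\gamma(\bx)>2M\sqrt t
    \quad\Longrightarrow\quad
    H_t\phi_{1/t}^V(\bx)\leq\eta.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the power of $2$ with $M\sqrt t\leq\ell<2M\sqrt t$. At most
$3^N$ dyadic cubes $Q_i$ of side-length $\ell$ meet $B=B(\bx,\ell/2)$. Each
of them satisfies $\bx\in Q_i^*$, so none is critical. Since
$V\leq\sum_iV\one_{Q_i}+V\one_{\RN\setminus B}$ and $1/t\geq\ell^{-2}$,
Lemma~\ref{lem:phi} gives
\[
    \phi_{1/t}^V\leq\sum_i\phi_{\ell^{-2}}^{V\one_{Q_i}}
    +4\ell^{-2}\bigl(\|\cdot-\bx\|^2+2\mathbf{N}t\bigr).
\]
Apply $H_t$ and evaluate at $\bx$. By \eqref{eq:heat},
Lemma~\ref{lem:capacity}, \eqref{eq:moment}, and \eqref{eq:growth},
\[
    H_t\phi_{1/t}^V(\bx)
    \leq C\gamma\sum_i\frac{w(Q_i)}{w(B(\bx,\sqrt t))}
    +\frac{16\mathbf{N}t}{\ell^2}
    \leq C\gamma M^{\mathbf{N}}+16\mathbf{N}M^{-2}.
\]
Choose first $M$ large and then $\gamma_0$ small.
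\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

Let $(A,L)$ be a dominated pair, $0<s<1$, and $1<p<1/s$. Throughout this
section, constants depend only on $s$ and $p$. Set
\[
    \beta=sp,\qquad\theta=\frac{1+\beta}2,\qquad\kappa=\frac1{1-2^{-\beta}},
\]
so that $\beta<\theta<1$. For $j,J\in\mathbb{Z}$, write
$\varphi_j=\phi_{2^j}$ and $E_j=E(2^j)$, and define the weights
\[
    W_J=\sum_{j\leq J}2^{j\beta}\varphi_j^\theta,
    \qquad
    W=\sum_{j\in\mathbb{Z}}2^{j\beta}\varphi_j^\theta.
\]
Each $W_J$ is bounded, $W_J$ increases to $W$, and $W=\infty$ outside
$\Omega$. From \eqref{eq:phi_tau} we get
\begin{equation}\label{eq:W_tau}
    \tau^{-\beta}\leq CW,
    \qquad
    \sum_{j\in\mathbb{Z}}2^{j\beta}\one_{E_j}\leq\kappa\tau^{-\beta}.
\end{equation}
For the first inequality at a point where $0<\tau<\infty$, keep only the
term with $1/2<2^j\tau\leq1$. Where $\tau=0$, we have $W=\infty$.

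The first lemma compares $L^s$ with $A^s$. It uses the inequality
$\theta<1$.

\begin{lemma}\label{lem:difference}
Let $f\in L^p(X)$ and $W^{1/p}f\in L^p(X)$. Then $f\in\mathcal{D}(L^s)$ if
and only if $f\in\mathcal{D}(A^s)$. In that case,
\begin{equation}\label{eq:difference}
    L^sf-A^sf=c_s\int_0^\infty\lambda^{s-1}D_\lambda f\,d\lambda,
    \qquad
    \|L^sf-A^sf\|_p\leq C\|W^{1/p}f\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the midpoint of the interval $(p,p/\theta)$, and let
$0\leq u\in L^{p'}(X)$. By \eqref{eq:Jensen}, \eqref{eq:D_one}, and
$D_\lambda^*\leq P_\lambda^*$,
\[
    D_\lambda^*u\leq\phi_\lambda^{1/q}\,\widetilde u,
    \qquad\text{where }\widetilde u=(\mathcal{M}_*u^{q'})^{1/q'}.
\]
Since $q'<p'$, \eqref{eq:Hopf} gives
$\|\widetilde u\|_{p'}\leq C\|u\|_{p'}$.

The definition of $W$ implies $\varphi_j^\theta\leq2^{-j\beta}W$. Put
$b=\beta/(\theta q)$. Then $b>s$, and
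\[
    \int_0^\infty\lambda^{s-1}\phi_\lambda^{1/q}\,d\lambda
    \leq C\sum_{j\in\mathbb{Z}}2^{js}
    \min\bigl\{1,(2^{-j}W^{1/\beta})^b\bigr\}
    \leq CW^{s/\beta}=CW^{1/p}.
\]
By Tonelli's theorem,
\[
    \int_Xu\int_0^\infty\lambda^{s-1}D_\lambda|f|\,d\lambda\,d\mu
    \leq C\int_XW^{1/p}|f|\,\widetilde u\,d\mu
    \leq C\|W^{1/p}f\|_p\|u\|_{p'}.
\]
Thus $\int_0^\infty\lambda^{s-1}D_\lambda|f|\,d\lambda$ has $L^p$ norm at
most $C\|W^{1/p}f\|_p$. By dominated convergence,
$c_s\int_0^\Lambda\lambda^{s-1}D_\lambda f\,d\lambda$ converges in $L^p$ as
$\Lambda\to\infty$.

The function $f$ vanishes outside $\Omega$, because $W=\infty$ there. Hence
the last integral is the difference of the truncations of
Lemma~\ref{lem:domain} for $L$ and for $A$. That lemma now gives all the
assertions.
\end{proof}

The second lemma contains two Hardy inequalities. It uses the inequality
$\theta>\beta$.

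\begin{lemma}\label{lem:Hardy}
For every $f\in L^p(X)$ and $J\in\mathbb{Z}$,
\begin{align}
    \int_XW_J|f|^p\,d\mu&\leq C\|L^sf\|_p^p,\label{eq:Hardy_L}\\
    \int_XW_J|f|^p\,d\mu&\leq C\|A^sf\|_p^p
    +C\sum_{j\leq J}2^{j\beta}\int_{E_j}|f|^p\,d\mu.\label{eq:Hardy_A}
\end{align}
\end{lemma}

\begin{proof}
We prove both inequalities at once. Let $a=2^{-n}$, where $n\geq1$ will be
chosen below. For \eqref{eq:Hardy_L}, assume that $f\in\mathcal{D}(L^s)$,
and put
\[
    g=L^sf,\qquad F_i=\varnothing,\qquad U_i=(1-a)S_{2^i}.
\]
For \eqref{eq:Hardy_A}, assume that $f\in\mathcal{D}(A^s)$, and put
\[
    g=A^sf,\qquad F_i=E_{i-n},\qquad
    U_i=(1-a)\one_{X\setminus F_i}P_{2^i}.
\]
In both cases, Lemma~\ref{lem:dilution} applies to $Z_i=a\sum_mU_i^m$, with
$\Lambda=2^i$ and $\lambda=2^{i-n}$.

In the second case, $f-U_if$ equals $f$ on $F_i$ and equals
$af+(1-a)(f-P_{2^i}f)$ outside $F_i$. In the first case the same holds with
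$S_{2^i}$ in place of $P_{2^i}$. Hence, by Lemma~\ref{lem:pointwise},
\[
    |f-U_if|\leq a|f|+\one_{F_i}|f|+2^{1-is}\mathcal{M}^2g.
\]
Since $U_i$ has norm at most $1-a$ on $L^p$, we have
$f=a^{-1}Z_i(f-U_if)$. Using $Z_i\leq\mathcal{M}$ for the last term, and
then \eqref{eq:Jensen}, we obtain
\begin{equation}\label{eq:three_terms}
    |f|^p\leq3^{p-1}\Bigl(Z_i|f|^p+a^{-p}Z_i(\one_{F_i}|f|^p)
    +(2/a)^p\,2^{-i\beta}(\mathcal{M}^3g)^p\Bigr).
\end{equation}

Let $d_J=\varphi_J^\theta$, and let
$d_i=\varphi_i^\theta-\varphi_{i+1}^\theta$ for $i<J$. Then
\[
    0\leq d_i\leq\varphi_i^\theta\leq1,\qquad
    \sum_{i\leq J}d_i\leq1,\qquad
    W_J=\kappa\sum_{i\leq J}2^{i\beta}d_i,
\]
where the last identity follows from
$\varphi_j^\theta=\sum_{i=j}^Jd_i$. Multiply \eqref{eq:three_terms} by
$\kappa2^{i\beta}d_i$, integrate, and sum over $i\leq J$. The left-hand
side becomes $\mathcal{I}=\int_XW_J|f|^p\,d\mu$, which is finite because
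$W_J$ is bounded.

For the first term on the right, \eqref{eq:dilution} gives
\[
    \sum_{i\leq J}2^{i\beta}\int_Xd_i\,Z_i|f|^p\,d\mu
    \leq(4a)^\theta\sum_{i\leq J}2^{i\beta}
    \int_X\varphi_{i-n}^\theta|f|^p\,d\mu
    \leq4^\theta a^{\theta-\beta}\,\mathcal{I}.
\]
For the second term we use $d_i\leq1$ and the fact that $Z_i$ is a
contraction on $L^1$. For the third we use $\sum_id_i\leq1$ and
\eqref{eq:Hopf}. Altogether,
\[
    \mathcal{I}\leq3^{p-1}4^\theta\kappa\,a^{\theta-\beta}\,\mathcal{I}
    +Ca^{-p}\sum_{i\leq J}2^{i\beta}\int_{F_i}|f|^p\,d\mu
    +Ca^{-p}\|g\|_p^p.
\]
As $\theta>\beta$, we can fix $n=n(s,p)$ so that the coefficient of
$\mathcal{I}$ on the right is at most $1/2$. This proves \eqref{eq:Hardy_L}
and, after the substitution $j=i-n$, also \eqref{eq:Hardy_A}.
\end{proof}

\section{Proofs of Theorems\texorpdfstring{~\ref{theo:main}
and~\ref{theo:abstract}}{ 4.3 and 4.4}}\label{sec:proof}

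We keep the notation of Section~\ref{sec:aux}. If $f\in\mathcal{D}(L^s)$,
then letting $J\to\infty$ in \eqref{eq:Hardy_L} gives
$\|W^{1/p}f\|_p\leq C\|L^sf\|_p$. Together with
Lemma~\ref{lem:difference}, this shows that
\begin{equation}\label{eq:W_equivalence}
    \|L^sf\|_p\asymp\|A^sf\|_p+\|W^{1/p}f\|_p,\qquad f\in L^p(X),
\end{equation}
for every dominated pair, with constants depending only on $s$ and $p$. It
remains to replace $W$ by $\tau^{-\beta}$ and by $r_\gamma^{-2\beta}$.

\subsection{The first inequality}

By \eqref{eq:Hardy_A} and the second estimate in \eqref{eq:W_tau},
\[
    \int_XW|f|^p\,d\mu\leq C\|A^sf\|_p^p+C\|\tau^{-s}f\|_p^p.
\]
In view of \eqref{eq:W_equivalence}, this proves the first inequality in
Theorem~\ref{theo:abstract}, and hence in Theorem~\ref{theo:main}(a).

We turn to Theorem~\ref{theo:main}(b). Let $f\in\mathcal{D}(A^s)$, $t>0$,
and $e=f-P_{1/t}f$. Since $AP_{1/t}f=e/t$,
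\[
    f-H_tf=e-H_te+\frac1t\int_0^tH_ue\,du.
\]
By Lemma~\ref{lem:pointwise}, $|f-H_tf|\leq6t^s\,\widetilde g$, where
$\widetilde g=\mathcal{H}(\mathcal{M}^2(A^sf))$ satisfies
$\|\widetilde g\|_p\leq C\|A^sf\|_p$. Taking $t=2^{-j}$, we obtain
\begin{equation}\label{eq:heat_split}
    |f|^p\leq CH_{2^{-j}}|f|^p+C2^{-j\beta}\,\widetilde g^{\,p}.
\end{equation}

Fix $J$. The sets $E_j$ decrease with $j$. Put $Y_J=E_J$ and
$Y_j=E_j\setminus E_{j+1}$ for $j<J$. The sets $Y_j$ are disjoint, and
$\one_{Y_j}\leq\frac43\varphi_j$. Write $\psi_j=H_{2^{-j}}\varphi_j$. By
\eqref{eq:heat_split} and the symmetry of $H_t$,
\[
\begin{aligned}
    \sum_{j\leq J}2^{j\beta}\int_{E_j}|f|^p\,dw
    &=\kappa\sum_{j\leq J}2^{j\beta}\int_{Y_j}|f|^p\,dw\\
    &\leq C\sum_{j\leq J}2^{j\beta}\int_{\RN}\psi_j|f|^p\,dw
    +C\|A^sf\|_p^p.
\end{aligned}
\]

Let $\eta>0$, take $M$ and $\gamma_0$ from Lemma~\ref{lem:smoothed}, and
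let $\gamma\leq\gamma_0$. We always have $\psi_j\leq1$, and
$\psi_j\leq3\varphi_j$ by \eqref{eq:excessive}. At points where
$r_\gamma>2M2^{-j/2}$, we also have $\psi_j\leq\eta$, and therefore
$\psi_j\leq3\eta^{1-\theta}\varphi_j^\theta$. The remaining indices satisfy
$2^j\leq4M^2r_\gamma^{-2}$. Consequently,
\[
    \sum_{j\leq J}2^{j\beta}\psi_j
    \leq3\eta^{1-\theta}W_J+\kappa(2M)^{2\beta}r_\gamma^{-2\beta}.
\]
Inserting these estimates into \eqref{eq:Hardy_A}, we find
\[
    \int W_J|f|^p\,dw
    \leq C\|A^sf\|_p^p+C\eta^{1-\theta}\int W_J|f|^p\,dw
    +CM^{2\beta}\|r_\gamma^{-2s}f\|_p^p,
\]
where $C$ depends only on $s$ and $p$. Fix $\eta$ so that
$C\eta^{1-\theta}\leq1/2$; this determines $M$ and $\gamma_0$. Absorb the
middle term, let $J\to\infty$, and apply \eqref{eq:W_equivalence}.

\subsection{The second inequality}

For Theorem~\ref{theo:abstract}, and hence for Theorem~\ref{theo:main}(a),
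it follows from \eqref{eq:W_equivalence} and the first estimate in
\eqref{eq:W_tau}.

For Theorem~\ref{theo:main}(b), let $Q$ be a critical cube and
$2^j=d(Q)^{-2}$. By Lemmas~\ref{lem:phi} and~\ref{lem:capacity},
$\varphi_j\geq c\gamma$ almost everywhere on $Q^*$. Thus
$W\geq(c\gamma)^\theta d(Q)^{-2\beta}$ there. Since the dyadic cubes form a
countable family,
\[
    r_\gamma^{-2\beta}\leq(c\gamma)^{-\theta}W
    \qquad\text{almost everywhere}.
\]
An application of \eqref{eq:W_equivalence} finishes the proof of both
theorems.

\section{Proofs of the corollaries and sharpness}\label{sec:rest}

\subsection{The corollaries}

Corollary~\ref{coro:Riesz} is Theorem~\ref{theo:main}(b) for $s=1/2$,
combined with \eqref{eq:free_Riesz}.

By Lemma~\ref{lem:phi} and the inequality $\theta<1$, the weight $W$ is
nondecreasing and subadditive in $V$. So the weight of $V_1+V_2$ is
comparable to the sum of the weights of $V_1$ and $V_2$.
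Corollary~\ref{coro:sum} now follows from \eqref{eq:W_equivalence}.

For Corollary~\ref{coro:cubes}, the first condition in \eqref{eq:DK} gives
$\tau\leq C_0d(Q)^2$ on $Q$. To prove the lower bound, let
$\lambda\geq d(Q)^{-2}$. Splitting the time axis into intervals of length
$1/\lambda$ and using the second condition, we get
\[
    (\lambda+A)^{-1}(V\one_{Q^*})
    \leq\sum_{n\geq0}e^{-n}C_0(\lambda d(Q)^2)^{-\delta}
    \leq2C_0(\lambda d(Q)^2)^{-\delta}.
\]
Apply \eqref{eq:barrier} to the potential $V\one_{\RN\setminus Q^*}$, with
$r=d(Q)/2$ and with $\bx_0$ in a countable dense subset of $Q$. By
Lemma~\ref{lem:phi},
\[
    \phi_\lambda^V\leq2C_0(\lambda d(Q)^2)^{-\delta}
    +8\mathbf{N}(\lambda d(Q)^2)^{-1}\qquad\text{on }Q.
\]
If $\lambda=C_1d(Q)^{-2}$ and $C_1$ is large, the right-hand side is at
most $\frac12e^{-1}$. Then \eqref{eq:phi_tau} gives $\tau\geq1/\lambda$ on
$Q$. The norm equivalence follows from Theorem~\ref{theo:main}(a).

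\subsection{Proof of Proposition\texorpdfstring{~\ref{prop:sharp}}{ 4.8}}

Fix $\chi\in C_c^\infty(\RN)$ with
$\one_{B(0,1)}\leq\chi\leq\one_{B(0,2)}$. For $\rho\geq4$, let
$f_\rho=\chi(\cdot/\rho)$. By scaling,
$\|(-\Delta)^sf_\rho\|_p=C\rho^{N/p-2s}$.

(a) Let $N=2$ and $0<a\leq1/2$, and put
\[
    V(\bx)=\frac{4a^2}{1+\|\bx\|^2},\qquad\psi(\bx)=(1+\|\bx\|^2)^a.
\]
We have $\Delta\psi=4a(1+\|\bx\|^2)^{a-2}(1+a\|\bx\|^2)\geq V\psi$, so
Duhamel's formula gives $K_t\psi\geq\psi$. By H\"older's inequality,
$K_t\leq H_t$, and \eqref{eq:moment},
\[
    (1+\|\bx\|^2)^a\leq K_t\psi(\bx)
    \leq(K_t1(\bx))^{1-a}(1+\|\bx\|^2+4t)^a.
\]
If $K_t1(\bx)\leq1/2$, it follows that
$4t/(1+\|\bx\|^2)\geq2^{1/a-1}-1\geq2^{1/a-2}$. Hence
\begin{equation}\label{eq:tau_large}
    \tau(\bx)\geq2^{1/a-4}(1+\|\bx\|^2).
\end{equation}

Now let $1\leq\|\bx\|\leq\rho/2$ and $\|\bx\|^2\leq t\leq2\|\bx\|^2$. With
probability bounded below by an absolute constant, Brownian motion started
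at $\bx$ stays in $B(\bx,\|\bx\|)$ up to time $t$. On this ball $f_\rho=1$
and $tV\geq4a^2/5$. The Feynman--Kac formula therefore gives
$(H_t-K_t)f_\rho(\bx)\geq ca^2$. It follows that
$D_\lambda f_\rho(\bx)\geq c'a^2$ for
$\|\bx\|^{-2}\leq\lambda\leq2\|\bx\|^{-2}$. Since $V$ is bounded, $f_\rho$
lies in the domains of $A$ and $L$, and \eqref{eq:Balakrishnan} yields
\[
    L^sf_\rho(\bx)-(-\Delta)^sf_\rho(\bx)
    =c_s\int_0^\infty\lambda^{s-1}D_\lambda f_\rho(\bx)\,d\lambda
    \geq c''a^2\|\bx\|^{-2s}.
\]
Let $\Theta_\rho$ be the $L^p$ norm of $\|\bx\|^{-2s}$ on
$\{1\leq\|\bx\|\leq\rho/2\}$. By \eqref{eq:tau_large},
$\|\tau^{-s}f_\rho\|_p\leq C2^{-s/a}\Theta_\rho$. So \eqref{eq:false} would
imply
\[
    a^2\Theta_\rho\leq C\bigl(\rho^{2/p-2s}+2^{-s/a}\Theta_\rho\bigr),
\]
with $C$ independent of $a$ and $\rho$. If $sp>1$, then
$\rho^{2/p-2s}\to0$ as $\rho\to\infty$, and $\Theta_\rho\geq\Theta_4>0$. If
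$sp=1$, then $\rho^{2/p-2s}=1$ and $\Theta_\rho\to\infty$. In both cases we
obtain $a^2\leq C2^{-s/a}$, which is false for small $a$.

(b) Let
\[
    V(\bx)=\sum_{m\in\mathbb{Z}}(1+|m|)\,
    \one_{[m,\,m+1/(1+|m|))}(x_1).
\]
The integral of $V$ in $x_1$ over each interval $[m,m+1]$ equals $1$. On
such an interval, $\sup|u|^2\leq2\int(|u|^2+|\partial_1u|^2)\,dx_1$.
Therefore
\[
    1\leq2\int_m^{m+1}V|1-u|^2\,dx_1
    +4\int_m^{m+1}\bigl(|u|^2+|\partial_1u|^2\bigr)\,dx_1.
\]
Integrating in the other variables, we see that $\capa_V(Q)\geq1/4$ for
every dyadic cube of side-length $1$. Thus $r_\gamma\leq1$ for
$\gamma\leq1/4$, and Theorem~\ref{theo:main}(b) gives
\[
    \|L^sf_\rho\|_p\geq c\|f_\rho\|_p\geq c'\rho^{N/p}.
\]
On the other hand, $\|(-\Delta)^sf_\rho\|_p=o(\rho^{N/p})$ as
$\rho\to\infty$, and, since $sp<1$,
\[
    \|V^sf_\rho\|_p^p
    \leq C\rho^{N-1}\sum_{|m|\leq2\rho+1}(1+|m|)^{sp-1}
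    \leq C\rho^{N-1+sp}=o(\rho^N).
\]
This disproves the inequality in (b). For $s=1/2$, the assertion about
\eqref{eq:reverse} follows from \eqref{eq:free_Riesz}.

\end{document}
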